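\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf On explicit approximations of arbitrary order with super-linear diffusion coefficients: sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explicit It\^o--Taylor schemes of any real order $\gamma>1$ for monotone SDEs whose drift grows like $|x|^{\rho+1}$, whose diffusion coefficient grows like $|x|^{\rho/2+1}$, and whose solution has $p_0$ moments. A projected scheme is shown to converge in $\mathcal L^p$, uniformly in time, with order $\min\{\gamma,(p_0-p)/(p\rho)\}$, up to a logarithm when the two numbers coincide. No method using a bounded number of iterated integrals per step of the uniform grid has a better order. The exact order of the uniformly tamed schemes proposed by Kumar and Sabanis is also found. For order $1.5$ in $\mathcal L^2$, the condition $p_0\ge10\rho+2$ of Sabanis and Zhang becomes $p_0>6\rho+2+2\rho/(\rho+1)$ for their scheme and $p_0>3\rho+2$ for the projected scheme. Neither threshold can be lowered.
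\end{abstract}

\section{Introduction}

The divergence of the Euler scheme for SDEs with superlinear coefficients \cite{HJK11} has led to explicit schemes based on taming (see \cite{HJK12,TZ,Sab}) and on projection (see \cite{BIK16}), and to their Milstein-type versions \cite{KS,BIK17}. Kumar and Sabanis \cite{KS} conjectured that their way of taming, in which all terms of the scheme are divided by one common factor, works at every order. Sabanis and Zhang \cite{SZ} proved this for the order $1.5$ scheme. They obtained the $\mathcal L^2$ rate $1+\beta/2$ when the second derivatives of the diffusion coefficient are $\beta$-H\"older continuous and the solution has $p_0\ge10\rho+2$ moments, where $\rho+1$ is the growth exponent of the drift. Mean-square convergence of projected It\^o--Taylor methods of general order was established by Han, Ma and Ding \cite{HMD}, following \cite{BIK16,BIK17}. Schemes of order $1.5$ under exponential integrability conditions, without monotonicity, are studied in \cite{DW}.

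When the diffusion coefficient is superlinear, the solution typically has only finitely many moments, so a moment requirement restricts the equations that can be treated. In this article, the requirement is determined for every order $\gamma>1$. Theorem \ref{thm:main} bounds the error in terms of the running maximum of the true solution. It proves the conjecture of \cite{KS} for all such orders, and it shows that a projected scheme has order $\gamma$ in $\mathcal L^p$ as soon as $p_0>p(1+\gamma\rho)$. Theorems \ref{thm:tamed} and \ref{thm:lower} show that the resulting exponents are optimal, for the tamed scheme and among general methods on the uniform grid respectively. To our knowledge, the sharp moment condition was not known for any order $\gamma>1$.

The main idea is that monotonicity forces the coefficients to be small wherever the drift dissipates little. As a result, the local error is proportional to the dissipation during the step, and the total dissipation is controlled by a Lyapunov function at no cost in moments. This also permits a projection radius $n^{1/\rho}$ for step size $1/n$, in place of the radius $n^{1/(2\rho)}$ of \cite{BIK16,BIK17}. The passage from local to global errors uses a perturbation estimate of the kind developed in \cite{HJ}. Lacunary series, which appear in one of our examples, were used for lower error bounds with irregular drift in \cite{EMY}.

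We end the section with notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, the inner product is $xy$, the transpose is $\sigma^*$, and $\jb x=(1+|x|^2)^{1/2}$. The norm of $\mathcal L^q(\Omega)$ is $\|\cdot\|_q$. Put
\[
L^0=\sum_{u}b^{(u)}\partial_u+\frac12\sum_{u,l,j}\sigma^{(u,j)}\sigma^{(l,j)}\partial_u\partial_l,\qquad L^j=\sum_u\sigma^{(u,j)}\partial_u,\quad 1\le j\le m.
\]
For a multi-index $\alpha=(\alpha_1,\dots,\alpha_l)\in\{0,\dots,m\}^l$, let $\|\alpha\|$ be $l$ plus the number of zero entries, let $L^\alpha=L^{\alpha_1}\cdots L^{\alpha_l}$, and let
\[
I_\alpha(s,t)=\int_{s<s_1<\dots<s_l<t}dw^{\alpha_1}_{s_1}\cdots dw^{\alpha_l}_{s_l},\qquad w^0_t=t.
\]
The positive constants $c,C$ may change from line to line and never depend on $n$.

\section{Main results}

Let $w$ be an $m$-dimensional Wiener process, let $x_0$ be an independent random vector in $\R^d$, and let $(\mathscr F_t)$ be the augmented filtration that they generate. Consider
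\begin{equation}\label{sde}
x_t=x_0+\int_0^tb(x_s)\,ds+\int_0^t\sigma(x_s)\,dw_s,\qquad t\in[0,T].
\end{equation}
Fix an integer $\ell\ge2$ and $\beta\in(0,1]$, and put $\gamma=(\ell+\beta)/2$ and $\ell_0=\lfloor\ell/2\rfloor$. Every real $\gamma>1$ arises in this way. We write $f\in\mathcal S^s$ if $f\in C^\ell$ and, for some $K$,
\[
|\nabla^jf(x)|\le K\jb x^{s-j}\quad(0\le j\le\ell),\qquad
|\nabla^\ell f(x)-\nabla^\ell f(\bar x)|\le K\jb x^{s-\ell-\beta}|x-\bar x|^\beta
\]
whenever $|x-\bar x|\le\jb x/2$. Let $p\ge2$, $p_0>p$, $p_1>p$ and $\rho\ge2$. The assumptions are as follows, with a constant $K>0$.
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{a1} $\E|x_0|^{p_0}<\infty$.
\item\label{a2} $2xb(x)+(p_0-1)|\sigma(x)|^2\le K\jb x^2$ for all $x$.
\item\label{a3} $2(x-\bar x)(b(x)-b(\bar x))+(p_1-1)|\sigma(x)-\sigma(\bar x)|^2\le K|x-\bar x|^2$ for all $x,\bar x$.
\item\label{a4} $b\in\mathcal S^{\rho+1}$.
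\item\label{a5} $\sigma\in\mathcal S^{\rho/2+1}$.
\end{enumerate}

\begin{remark}\label{rem:SZ}
Assumptions \ref{a1}--\ref{a3} are those of \cite{SZ}. In place of \ref{a4} and \ref{a5}, it is assumed there that, for all $x,\bar x$,
\begin{align*}
|\nabla^2b(x)-\nabla^2b(\bar x)|&\le K(1+|x|+|\bar x|)^{\rho-2}|x-\bar x|,\\
|\nabla^2\sigma(x)-\nabla^2\sigma(\bar x)|&\le K(1+|x|+|\bar x|)^{\rho/2-2}|x-\bar x|^\beta.
\end{align*}
These imply \ref{a4} and \ref{a5} with $\ell=2$ and the same $\rho,\beta$; for the growth bounds, take $\bar x=0$ and integrate. For general $\ell$, coefficients with polynomially bounded derivatives up to order $\ell+1$ satisfy \ref{a4} and \ref{a5} for some $\rho$.
\end{remark}

Let $h=1/n$ and $t_k=kh$. Let $\mathcal A$ consist of all $\alpha$ with $1\le\|\alpha\|\le\ell+1$, together with the index $(0,\dots,0)$ of length $\ell_0+1$. For $\beta=1$, this is the index set of the order $\gamma$ strong Taylor scheme \cite[Section 10.6]{KP}. The increment
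\[
\Delta_{s,t}(x)=\sum_{\alpha\in\mathcal A}L^\alpha\id(x)\,I_\alpha(s,t)
\]
involves at most $\ell$ derivatives of $b$ and $\sigma$. For $\theta\ge\gamma$, the \emph{tamed scheme} is given by $x_0^n=x_0$ and
\begin{equation}\label{tamed}
x^n_t=x^n_{t_k}+\varphi(x^n_{t_k})\Delta_{t_k,t}(x^n_{t_k}),\quad t\in[t_k,t_{k+1}],\qquad\varphi(x)=\frac1{1+n^{-\theta}|x|^{2\rho\theta}}.
\end{equation}
This is the construction proposed in \cite{KS}. For $\ell=2$ and $\theta=3/2$, it is the scheme of \cite{SZ}. With $\Pi$ the projection onto the ball $\{|x|\le n^{1/\rho}\}$, the \emph{projected scheme} is given by $x^n_0=\Pi x_0$ and
\begin{equation}\label{proj}
x^n_t=\Pi\big(x^n_{t_k}+\Delta_{t_k,t}(x^n_{t_k})\big),\quad t\in[t_k,t_{k+1}].
\end{equation}
Put $\eta=\rho/(\rho+1)$ and
\[
\lambda=2\rho+\eta/\theta\quad\text{for the scheme \eqref{tamed}},\qquad\lambda=\rho\quad\text{for the scheme \eqref{proj}}.
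\]

\begin{theorem}\label{thm:main}
Assume \ref{a3}--\ref{a5}, and let $M=\sup_{t\le T}\jb{x_t}$. Then, for each of the two schemes and all $n\in\mathbb N$,
\begin{equation}\label{master}
\Big\|\sup_{t\le T}|x_t-x^n_t|\Big\|_p\le C\,\big\|M\,(1\wedge n^{-1}M^\lambda)^\gamma\big\|_p.
\end{equation}
If \ref{a1} and \ref{a2} also hold, then for all $n\ge2$,
\begin{equation}\label{rates}
\Big\|\sup_{t\le T}|x_t-x^n_t|\Big\|_p\le C\begin{cases}n^{-\gamma},&p_0>p(1+\gamma\lambda),\\ n^{-\gamma}(\log n)^{1/p},&p_0=p(1+\gamma\lambda),\\ n^{-(p_0-p)/(p\lambda)},&p_0<p(1+\gamma\lambda).\end{cases}
\end{equation}
\end{theorem}

Taking $\ell=p=2$ and $\theta=3/2$ gives the following improvement of \cite[Theorem 1]{SZ}.

\begin{corollary}
Under the assumptions A-1 to A-5 of \cite{SZ}, the scheme of that article satisfies $\|\sup_{t\le T}|x_t-x^n_t|\|_2\le Cn^{-(1+\beta/2)}$ provided that
\[
p_0>2+(2+\beta)\Big(2\rho+\frac{2\rho}{3(\rho+1)}\Big).
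\]
For the scheme \eqref{proj}, the condition $p_0>2+(2+\beta)\rho$ suffices.
\end{corollary}

The next two theorems are stated for $T=1$ and arbitrary admissible $p,p_0,\rho,\ell,\beta,\theta$. The first shows that the value of $\lambda$ for the tamed scheme is exact, including the term $\eta/\theta$.

\begin{theorem}\label{thm:tamed}
There is an equation with $d=2$, $\sigma=0$ and smooth $b$ which satisfies \ref{a1}--\ref{a5}, and for which the scheme \eqref{tamed} satisfies, for infinitely many $n$,
\[
\|x_1-x^n_1\|_p\ge c\,n^{-(p_0-p)/(p\lambda)}(\log n)^{-2/p}.
\]
\end{theorem}

Let $k_0\in\mathbb N$. A \emph{method of complexity $k_0$} uses, for each $k<n$, a random vector $\mathcal I_k\in\R^{k_0}$ whose components lie in the sum of the Wiener chaoses of order at most $k_0$ generated by the increments of $w$ on $[t_k,t_{k+1}]$. Its approximations $\hat x_0,\dots,\hat x_n$ are arbitrary measurable functions of $(x_0,\mathcal I_0,\dots,\mathcal I_{n-1})$. This covers all explicit or implicit schemes built from a fixed finite set of iterated integrals, and in particular \eqref{tamed} and \eqref{proj}.

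\begin{theorem}\label{thm:lower}
Let $k_0\in\mathbb N$ and $\mu>\min\{\gamma,(p_0-p)/(p\rho)\}$. There is an equation with $m=2$ and $d=2k_0+2$, satisfying \ref{a1}--\ref{a5} for some $p_1>p$, such that for all large $n$ and every method of complexity $k_0$,
\[
\max_{k\le n}\|x_{t_k}-\hat x_k\|_p\ge n^{-\mu}.
\]
If $p_0\ge p(1+\rho/4)$, there is also such an equation with deterministic $x_0$ for which $\|\max_{k\le n}|x_{t_k}-\hat x_k|\|_p\ge n^{-\mu}$.
\end{theorem}

\begin{remark}
Thus all exponents in \eqref{rates} are optimal, and no method of bounded complexity has order $\gamma$ on the whole class when $p_0<p(1+\gamma\rho)$. We do not claim that the logarithm in the borderline case is necessary. Adaptive grids are not covered by Theorem \ref{thm:lower}.
\end{remark}

\section{Local estimates}\label{sec:local}

Assumptions \ref{a3}--\ref{a5} are in force in Sections \ref{sec:local}--\ref{sec:proof}. Fix $\bar p\in(p,p_1)$. By \ref{a3} with $\bar x=0$ and Young's inequality, there is a constant $K_0$ such that the \emph{dissipation} $D$ satisfies
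\begin{equation}\label{D}
D(x):=K_0\jb x^2-2xb(x)\ge\jb x^2+(\bar p-1)|\sigma(x)|^2.
\end{equation}
Fix $y\in\R^d$; the constants in this section do not depend on $y$. Put $R=\jb y$, and define $a,r>0$ by
\[
a^2=r^{\rho+1}=D(y)/R^{\rho+2}.
\]
Since $R^2\le D(y)\le CR^{\rho+2}$, one has $a\le C$ and $R^{-\eta}\le r\le C$. In particular, $rR\ge1$. Define
\[
B_0=\frac{b(y)}{aR^{1+\rho}},\qquad\Sigma_0=\frac{\sigma(y)}{aR^{1+\rho/2}},\qquad J=\frac{\nabla b(y)}{R^\rho}.
\]

\begin{lemma}\label{lem:diss}
One has
\[
|B_0|+|\Sigma_0|+|J|\le C,\qquad|B_0|\le CaR^\eta,\qquad|J|^2|B_0|\le Ca,\qquad|J^*y|\le CaR.
\]
\end{lemma}

\begin{proof}
The bound on $\Sigma_0$ follows from \eqref{D}. The map $A(x)=Kx/2-b(x)$ is monotone by \ref{a3}, and $A(y)y\le CD(y)$. We use a quantitative form of the classical local boundedness argument for monotone maps. If $|v'|\le rR$, then $|A(v')|\le C(rR)^{\rho+1}\le CD(y)/R$, and so
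\begin{equation}\label{mono}
A(y)v'\le A(y)y+A(v')(v'-y)\le CD(y).
\end{equation}
Hence $|A(y)|\le CD(y)/(rR)=Cr^\rho R^{\rho+1}$. As $rR\ge1$, the same bound holds for $b(y)$, that is, $|B_0|\le Ca/r$.

Next, let $s\in(0,1]$, $|v|\le rR/2$, $|v'|\le rR$ and $z=(1-s)y+sv$. Monotonicity and \eqref{mono} give
\[
A(z)(y-z)\le sA(y)(y-v)\le CsD(y),\qquad A(z)(v'-z)\le A(v')(v'-z)\le CD(y).
\]
Since $(1-s)(y-z)+s(v'-z)=s(v'-v)$, it follows that $A(z)(v'-v)\le CD(y)$. Varying $v'$ shows that $|A|\le Cr^\rho R^{\rho+1}$ on the ball with centre $(1-s)y$ and radius $srR/2$. On balls of radius $CR$ about the origin, $|\nabla^2A|\le CR^{\rho-1}$. By Taylor's formula, therefore,
\[
|\nabla A(y)|\le|\nabla A((1-s)y)|+CsR^\rho\le CR^\rho\big(r^{\rho-1}/s+s\big).
\]
Choose $s=cr^{(\rho-1)/2}\le1$ and use $rR\ge1$ again to obtain $|J|\le Cr^{(\rho-1)/2}$. The first three assertions follow, because
\[
a/r=r^{(\rho-1)/2}\le C,\qquad 1/r\le R^\eta,\qquad|J|^2|B_0|\le Car^{\rho-2}\le Ca.
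\]

Finally, $0\le D(y+v)\le D(y)+\nabla D(y)v+CR^\rho|v|^2$ for $|v|\le R$. Taking $v$ of length $caR$ opposite to $\nabla D(y)$ gives $|\nabla D(y)|\le CaR^{\rho+1}$. Now $\nabla D(y)=2K_0y-2b(y)-2\nabla b(y)^*y$, and $|y|+|b(y)|\le CaR^{\rho+1}$. This proves the last assertion.
\end{proof}

One step from $y$ is now rescaled by $aR$ in space and by $R^{-\rho}$ in time. Suppose that $\tau:=hR^\rho\le1$, and put
\[
W_s=R^{\rho/2}w_{sR^{-\rho}},\qquad B^\circ(v)=\frac{b(y+aRv)}{aR^{1+\rho}},\qquad\Sigma^\circ(v)=\frac{\sigma(y+aRv)}{aR^{1+\rho/2}}.
\]
Let $\chi$ be a smooth function which equals $1$ on $\{|v|\le1/8\}$ and vanishes outside $\{|v|\le1/4\}$. Set $B(v)=\chi(av)B^\circ(v)$ and $\Sigma(v)=\chi(av)\Sigma^\circ(v)$. Then $B(0)=B_0$, $\Sigma(0)=\Sigma_0$ and $\nabla B(0)=J$. By \ref{a4} and \ref{a5}, the functions $aB(\cdot/a)$ and $a\Sigma(\cdot/a)$ have $C^{\ell,\beta}$ norms at most $C$. Thus $B$ and $\Sigma$ have Lipschitz constants at most $C$, while their derivatives of orders $2,\dots,\ell$ and the $\beta$-H\"older seminorms of their $\ell$-th derivatives are at most $Ca$. Moreover, with $\varrho=\max\{\rho+1,2\gamma\}$,
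\begin{equation}\label{cut}
|B^\circ(v)-B(v)|+|\Sigma^\circ(v)-\Sigma(v)|\le Ca^{-1}|av|^{\varrho}\le Ca|v|^\varrho.
\end{equation}
Let $Z$ solve $dZ_s=B(Z_s)\,ds+\Sigma(Z_s)\,dW_s$ with $Z_0=0$. In the rest of this section, $L^\alpha$ and $I_\alpha$ are formed with $B,\Sigma,W$. Put $\Psi_s=\sum_{\alpha\in\mathcal A}L^\alpha\id(0)I_\alpha(0,s)$. The chain rule gives
\begin{equation}\label{scale}
\Delta_{0,t}(y)=aR\,\Psi_{tR^\rho}.
\end{equation}

\begin{lemma}\label{lem:local}
For every $q\ge2$,
\begin{gather}
\Big\|\sup_{s\le\tau}(|Z_s|+|\Psi_s|)\Big\|_q\le C\tau^{1/2},\qquad\Big\|\sup_{s\le\tau}|Z_s-\Psi_s|\Big\|_q\le C\tau^{\gamma+1/2},\label{strong}\\
|\E(Z_\tau-\Psi_\tau)|\le Ca\tau^{\gamma+1},\label{weak}\\
|\E\Psi_\tau|\le CaR^\eta\tau,\qquad|y(\E\Psi_\tau-\tau B_0)|\le CaR\tau^2,\qquad\E|\Psi_\tau|^2\le\tau|\Sigma_0|^2+C\tau^{3/2}.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
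The first bound in \eqref{strong} is standard, as is $\|Z_s-\Sigma_0W_s\|_q\le Cs$. For $0\le j\le\ell$, let $\mathcal P^j$ be the class of $f\in C^j$ whose derivatives up to order $j$, and the $\beta$-H\"older quotient of $\nabla^jf$, are polynomially bounded. We claim that, for $f\in\mathcal P^j$ and $s\le1$,
\begin{equation}\label{expand}
\Big\|f(Z_s)-f(0)-\sum_{1\le\|\alpha\|\le j}L^\alpha f(0)I_\alpha(0,s)\Big\|_q\le Cs^{(j+\beta)/2},
\end{equation}
where $C$ depends on $f$ only through the polynomial bounds. For $j=0$ this is H\"older continuity, and for $j=1$ it follows from Taylor's formula. For $j\ge2$, write
\[
f(Z_s)=f(0)+\int_0^sL^0f(Z_u)\,du+\sum_{i=1}^m\int_0^sL^if(Z_u)\,dW^i_u,
\]
and apply the induction hypothesis to $L^0f\in\mathcal P^{j-2}$ and $L^if\in\mathcal P^{j-1}$, together with the Burkholder--Davis--Gundy (BDG) inequality.

Insert \eqref{expand} into the equation for $Z$, with $j=\ell-1$ for $B$ and $j=\ell$ for $\Sigma$. This produces all terms of $\Psi$ with $\|\alpha\|\le\ell+1$, and a remainder of size $C\tau^{\gamma+1/2}$, uniformly on $[0,\tau]$. The one possible further term of $\Psi$ is $O(\tau^{(\ell+2)/2})$. Hence \eqref{strong} holds.

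For the mean, write $B(v)=B_0+Jv+aG(v)$. Then $G(0)=0$, and $G\in\mathcal P^\ell$ with bounds independent of $y$. The vectors $e_j=(L^0)^j\id(0)$ satisfy
\[
e_1=B_0,\qquad e_{j+1}=Je_j+a(L^0)^jG(0)\quad(1\le j\le\ell_0),
\]
so that $e_j=J^{j-1}B_0+O(a)$. An iterated integral has mean zero unless all its indices vanish. Consequently,
\[
\E\Psi_s=\sum_{j=1}^{\ell_0+1}e_j\frac{s^j}{j!},\qquad\E G(Z_s)=\sum_{j=1}^{\ell_0}(L^0)^jG(0)\frac{s^j}{j!}+O(s^\gamma).
\]
Since $\frac d{ds}\E Z_s=B_0+J\E Z_s+a\E G(Z_s)$, the function $\delta(s)=\E(Z_s-\Psi_s)$ satisfies
\[
\delta'(s)=J\delta(s)+Je_{\ell_0+1}\frac{s^{\ell_0+1}}{(\ell_0+1)!}+O(as^\gamma),\qquad\delta(0)=0.
\]
Here $\ell_0+1\ge\gamma$. As $\ell_0\ge1$, Lemma \ref{lem:diss} gives $|Je_{\ell_0+1}|\le C|J|^2|B_0|+Ca\le Ca$. Gronwall's lemma now yields \eqref{weak}.

The first two bounds in \eqref{mom} follow from the formula for $\E\Psi_\tau$ and Lemma \ref{lem:diss}, because $ye_j=(J^*y)(J^{j-2}B_0)+O(aR)=O(aR)$ for $j\ge2$. The third follows from $\|\Psi_\tau-\Sigma_0W_\tau\|_2\le C\tau$.
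\end{proof}

\section{Moment bounds}

\begin{lemma}\label{lem:true}
Equation \eqref{sde} has a unique solution. If \ref{a1} and \ref{a2} hold, then $\PP(M\ge v)\le Cv^{-p_0}$ for all $v>0$.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz and satisfy \eqref{D}, so existence and uniqueness are classical \cite{Mao}. By \ref{a2} and It\^o's formula, $e^{-Ct}\jb{x_t}^{p_0}$ is a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

To treat both schemes together, set $\varphi=1$ in the projected case. Let $Y$ be defined by $Y_0=x_0$ and the recursion in \eqref{tamed}. Write $\E_k=\E[\,\cdot\,|\mathscr F_{t_k}]$ and $N=\lceil nT\rceil$. For $\varepsilon\in(0,1]$, put
\[
R_k=\jb{Y_{t_k}},\qquad u_k=\frac{hD(Y_{t_k})}{R_k^2},\qquad\nu=N\wedge\min\{k:hR_k^\lambda>\varepsilon\},\qquad M_Y=\max_{k<\nu}R_k,
\]
with $M_Y=0$ if $\nu=0$. On $\{k<\nu\}$, Section \ref{sec:local} applies conditionally on $\mathscr F_{t_k}$ with $y=Y_{t_k}$. In its notation, $\tau\le\varepsilon$, $u_k=a^2\tau$ and $\varphi(y)\in[1/2,1]$.

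\begin{lemma}\label{lem:occ}
There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, $s>0$ and $q\ge1$,
\[
\E\Big(\sum_{k<\nu}u_kR_k^s\Big)^q\le C\,\E M_Y^{sq},
\]
where $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
On $\{k<\nu\}$, by \eqref{scale} and \eqref{mom},
\begin{align*}
\E_kR_{k+1}^2-R_k^2&=2\varphi aR\,y\,\E\Psi_\tau+\varphi^2a^2R^2\,\E|\Psi_\tau|^2\\
&\le\varphi h\big(2yb(y)+|\sigma(y)|^2+C\tau^{1/2}D(y)\big).
\end{align*}
By \eqref{D} and $\bar p>2$, one has $2yb(y)+|\sigma(y)|^2\le K_0R^2-cD(y)$. Thus, if $\varepsilon_0$ is small,
\begin{equation}\label{lyap}
\E_kR_{k+1}^2\le(1+K_0h-cu_k)R_k^2.
\end{equation}

Fix an integer $j\ge0$. Let $X_k=u_k\mathbf 1\{k<\nu,\ 2^j\le R_k<2^{j+1}\}$ and $S_j=\sum_kX_k$. Put $V_k=\psi(4^{-j}R_k^2)\in[0,1]$, where $\psi(v)=v/(1+v)$. The function $\psi$ is increasing and concave. Also, $v\psi'(v)$ is bounded, and it is bounded away from zero on $[1,4]$. Hence \eqref{lyap} gives $cX_k\le V_k-\E_kV_{k+1}+Ch$ on $\{k<\nu\}$. Summation yields
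\[
\E_i\sum_{k\ge i}X_k\le C\qquad\text{for all }i.
\]
Conditioning at the first $k$ with $X_k>0$ gives $\E S_j\le C\PP(M_Y\ge2^j)$. For an integer $l\ge1$, use $S_j^l\le l!\sum_{k_1\le\dots\le k_l}X_{k_1}\cdots X_{k_l}$ and condition successively, as in Garsia's lemma, to get $\E S_j^l\le l!\,C^{l-1}\E S_j$. Therefore $\E S_j^{2q}\le C\PP(M_Y\ge2^j)$.

With $U=\max_j2^{js}S_j^2$, one has
\[
\sum_{k<\nu}u_kR_k^s\le2^s\sum_{j:\,2^j\le M_Y}2^{js/2}U^{1/2}\le C(M_Y^s+U).
\]
The proof is completed by $\E U^q\le C\sum_j2^{jsq}\PP(M_Y\ge2^j)\le C\E M_Y^{sq}$.
\end{proof}

\begin{lemma}\label{lem:tamedmom}
The tamed scheme started at any $y\in\R^d$ satisfies $\E\sup_{t\le T}|x^n_t|^p\le C\jb y^p$.
\end{lemma}

\begin{proof}
Put $R=\jb y$ and $\varphi=\varphi(y)$. By \ref{a4} and \ref{a5}, $|L^\alpha\id(y)|\le CR^{1+\rho\|\alpha\|/2}$. For $\alpha\in\mathcal A$, one has $\|\alpha\|\le\ell+2\le4\theta$, so that $\varphi R^{\rho\|\alpha\|/2}\le Cn^{\|\alpha\|/4}$. Thus, for every $l\ge2$,
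\begin{equation}\label{terms}
\Big\|\sup_{t\le h}|\varphi L^\alpha\id(y)I_\alpha(0,t)|\Big\|_l\le CRh^{\|\alpha\|/4}.
\end{equation}
Let $\xi=\varphi\Delta_{0,h}(y)/R$ and $\varsigma=\varphi h^{1/2}|\sigma(y)|/R\le Ch^{1/4}$. By \eqref{terms},
\[
\|\xi-\varphi\sigma(y)w_h/R\|_l\le Ch^{1/2},\qquad\E\xi=\varphi hb(y)/R+O(h).
\]
Fix $q\in(p,\bar p)$. Taylor's formula for $|\xi|\le1/2$, and the triangle inequality otherwise, give
\[
\jb{y+R\xi}^q\le R^q\Big(1+\frac{q\,y\xi}R+\frac{q(q-1)}2|\xi|^2+C|\xi|^3+C|\xi|^{q+3}\Big).
\]
For large $n$, Young's inequality, $\varphi^2\le\varphi$ and \eqref{D} therefore yield
\begin{align*}
R^{-q}\E\jb{y+R\xi}^q&\le1+Ch+\frac{q\varphi h\,yb(y)}{R^2}+\frac{q(q-1)}2(\varsigma+Ch^{1/2})^2+C\varsigma^3\\
&\le1+Ch+\frac{q\varphi h}{2R^2}\big(2yb(y)+(\bar p-1)|\sigma(y)|^2\big)\le1+Ch.
\end{align*}
For the finitely many other $n$, the final bound follows from \eqref{terms}. So $(1+Ch)^{-k}\jb{x^n_{t_k}}^q$ is a supermartingale, and the maximal inequality gives $\|\max_{k\le N}\jb{x^n_{t_k}}\|_{p'}\le CR$ for $p<p'<q$.

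Finally, let $\xi_k=\sup_{t_k\le t\le t_{k+1}}|x^n_t-x^n_{t_k}|/\jb{x^n_{t_k}}$. By \eqref{terms}, $\E\max_{k<N}\xi_k^l\le CNh^{l/4}\le C$ for every $l\ge4$. H\"older's inequality completes the proof.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\begin{lemma}\label{lem:pert}
Let $\vartheta\le T$ be a stopping time, and let $z$ be an It\^o process on $[0,\vartheta]$ with $z_0=x_0$ and
\begin{equation}\label{zeq}
dz_t=(b(z_t)+f_t)\,dt+(\sigma(z_t)+g_t)\,dw_t.
\end{equation}
Then
\[
\E\sup_{t\le\vartheta}|x_t-z_t|^p\le C\,\E\Big(\int_0^\vartheta|f_t|\,dt\Big)^p+C\,\E\Big(\int_0^\vartheta|g_t|^2\,dt\Big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=x-z$ and $S=\sigma(x)-\sigma(z)$. By localisation, all expectations below may be assumed finite. Since $p<p_1$, one has $(p-1)|S-g|^2\le(p_1-1-c)|S|^2+C|g|^2$. It\^o's formula and \ref{a3} give, for $t\le\vartheta$,
\[
e^{-pKt/2}|\delta_t|^p+c\int_0^t|\delta|^{p-2}|S|^2\,ds\le CQ+p\int_0^te^{-pKs/2}|\delta|^{p-2}\delta(S-g)\,dw_s,
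\]
where $Q=\int_0^\vartheta(|\delta|^{p-1}|f|+|\delta|^{p-2}|g|^2)\,ds$. Taking expectations shows that $\E\int_0^\vartheta|\delta|^{p-2}|S|^2ds\le C\E Q$. By the BDG and Cauchy--Schwarz inequalities,
\[
\E\sup_{t\le\vartheta}|\delta_t|^p\le C\E Q+C\Big(\E\sup_{t\le\vartheta}|\delta_t|^p\Big)^{1/2}(\E Q)^{1/2}.
\]
Hence $\E\sup|\delta|^p\le C\E Q$. Young's inequality applied to $Q$ finishes the proof.
\end{proof}

The next lemma interpolates the grid values of $Y$ so that the drift defect is proportional to $u_k$, and not merely to $u_k^{1/2}$. Write $\omega_k=(hR_k^\lambda)^\gamma$.

\begin{lemma}\label{lem:interp}
There is an It\^o process $z$ on $[0,t_\nu]$ of the form \eqref{zeq}, equal to $Y$ at the grid points, such that on $\{k<\nu\}$, for every $q\ge1$,
\begin{gather*}
\E_k\Big(\int_{t_k}^{t_{k+1}}|f_t|\,dt\Big)^q\le C(u_kR_k\omega_k)^q,\\
\E_k\Big(\int_{t_k}^{t_{k+1}}|g_t|^2\,dt+\sup_{t_k\le t\le t_{k+1}}|z_t-Y_t|^2\Big)^q\le C(u_kR_k^2\omega_k^2)^q.
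\end{gather*}
The constant does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
We work conditionally on $\mathscr F_{t_k}$, in the notation of Section \ref{sec:local} with $y=Y_{t_k}$ and $\omega=\omega_k$. It suffices to consider $q\ge2$. One has $\tau^\gamma\le\omega$ and $(1-\varphi)R^\eta\le\omega$. Indeed, in the tamed case $(1-\varphi)R^\eta\le(hR^\lambda)^\theta$, while $hR^\lambda\le1$ and $\theta\ge\gamma$. Put $\mathcal R=Z_\tau-\varphi\Psi_\tau$ and $\bar{\mathcal R}=\E\mathcal R$. By Lemma \ref{lem:local},
\begin{equation}\label{rem}
\Big\|\sup_{s\le\tau}|Z_s-\varphi\Psi_s|\Big\|_q\le C\tau^{1/2}\omega,\qquad|\bar{\mathcal R}|\le Ca\tau\omega.
\end{equation}
The martingale representation theorem gives $\mathcal R=\bar{\mathcal R}+\int_0^\tau H_s\,dW_s$. By the BDG inequality, $\|(\int_0^\tau|H_s|^2ds)^{1/2}\|_q\le C\tau^{1/2}\omega$. Define
\[
\Xi_s=e^{(s-\tau)J}\int_0^sH_u\,dW_u+\frac s\tau\bar{\mathcal R},\qquad\zeta_s=Z_s-\Xi_s.
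\]
Then $\zeta_0=0$ and $\zeta_\tau=\varphi\Psi_\tau$, and
\begin{equation}\label{Xi}
\Big\|\sup_{s\le\tau}|\Xi_s|\Big\|_q\le C\tau^{1/2}\omega,\qquad\Big\|\sup_{s\le\tau}|\zeta_s|\Big\|_q\le C\tau^{1/2}.
\end{equation}
By It\^o's formula, $d\zeta_s=(B^\circ(\zeta_s)+\tilde f_s)\,ds+(\Sigma^\circ(\zeta_s)+\tilde g_s)\,dW_s$, where
\begin{align*}
\tilde f_s&=\big(B(\zeta_s+\Xi_s)-B(\zeta_s)-J\Xi_s\big)+(B-B^\circ)(\zeta_s)+(sJ-I)\bar{\mathcal R}/\tau,\\
\tilde g_s&=\big(\Sigma(\zeta_s+\Xi_s)-\Sigma(\zeta_s)\big)+(\Sigma-\Sigma^\circ)(\zeta_s)-e^{(s-\tau)J}H_s.
\end{align*}
Since $|\nabla B(v)-J|\le Ca|v|$, the estimates \eqref{cut} and \eqref{rem} give
\[
|\tilde f_s|\le Ca\big((|\zeta_s|+|\Xi_s|)|\Xi_s|+|\zeta_s|^\varrho+\omega\big),\qquad|\tilde g_s|\le C\big(|\Xi_s|+|\zeta_s|^\varrho+|H_s|\big).
\]
Now \eqref{rem}, \eqref{Xi} and $\tau^{\varrho/2}\le\omega$ yield
\[
\Big\|\int_0^\tau|\tilde f_s|\,ds\Big\|_q\le Ca\tau\omega,\qquad\Big\|\int_0^\tau|\tilde g_s|^2ds+\sup_{s\le\tau}|\zeta_s-\varphi\Psi_s|^2\Big\|_q\le C\tau\omega^2.
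\]
Set $z_t=y+aR\,\zeta_{(t-t_k)R^\rho}$. Returning to the original variables multiplies the first quantity by $aR$ and the second by $a^2R^2$. Since $a^2\tau=u_k$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We use the following consequence of the Burkholder--Rosenthal inequality. Let $q\ge1$, let $X_k\ge0$ be $\mathscr F_{t_{k+1}}$-measurable, and let $\bar X_k\ge0$ be bounded and $\mathscr F_{t_k}$-measurable, with $\E_kX_k^q\le\bar X_k^q$. Then
\begin{equation}\label{BR}
\E\Big(\sum_kX_k\Big)^q\le C_q\,\E\Big(\sum_k\bar X_k\Big)^q.
\end{equation}
To see this, write $S_k=\sum_{i<k}X_i$ and $S=\sum_kX_k$. Summing $S_{k+1}^q-S_k^q\le C(X_k^q+S_k^{q-1}X_k)$ and conditioning gives $\E S^q\le C\E\sum_k\bar X_k^q+C\E[S^{q-1}\sum_k\bar X_k]$. Then apply Young's inequality.

Put $\Theta=M(1\wedge hM^\lambda)^\gamma$, $\vartheta=T\wedge t_\nu$ and $\mathcal E=\sup_{t\le\vartheta}|x_t-Y_t|$, and let $\varepsilon\le\varepsilon_0$. Lemmas \ref{lem:pert} and \ref{lem:interp}, inequality \eqref{BR} and Lemma \ref{lem:occ} give
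\begin{align*}
\E\mathcal E^p&\le C\,\E\Big(\sum_{k<\nu}u_kR_k\omega_k\Big)^p+C\,\E\Big(\sum_{k<\nu}u_kR_k^2\omega_k^2\Big)^{p/2}\\
&\le C\,\E\big[M_Y(hM_Y^\lambda)^\gamma\big]^p<\infty,
\end{align*}
with $C$ independent of $\varepsilon$. Recall that $M_Y\le M+\mathcal E$ and $hM_Y^\lambda\le\varepsilon$. Distinguishing the cases $\mathcal E\le M$ and $\mathcal E>M$, one obtains
\[
M_Y(hM_Y^\lambda)^\gamma\le C\Theta+2\varepsilon^\gamma\mathcal E.
\]
Fix $\varepsilon$ so small that the last term can be absorbed. Then
\begin{equation}\label{before}
\|\mathcal E\|_p\le C\|\Theta\|_p.
\end{equation}
For the tamed scheme, $x^n=Y$. For the projected scheme, $x^n_t=\Pi Y_t$ on $[0,\vartheta]$, because $R_k\le n^{1/\rho}$ for $k<\nu$. As $\Pi$ is a contraction,
\[
|x_t-\Pi Y_t|\le\mathcal E+M\mathbf 1\{M>n^{1/\rho}\}\le\mathcal E+\Theta,\qquad t\le\vartheta.
\]
So the error on $[0,\vartheta]$ satisfies the required bound in both cases.

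It remains to consider $[t_\nu,T]$ on the event $\{\nu<N\}$. There, $(\varepsilon n)^{1/\lambda}<R_\nu\le M+\mathcal E$. If $M\ge(\varepsilon n)^{1/\lambda}/2$, then $M\le C\Theta$; otherwise $M\le\mathcal E$. Hence
\begin{equation}\label{exit}
(M+R_\nu)\mathbf 1\{\nu<N\}\le C(\Theta+\mathcal E).
\end{equation}
Moreover, on this event,
\[
\E\Big[\sup_{t_\nu\le t\le T}|x^n_t|^p\,\Big|\,\mathscr F_{t_\nu}\Big]\le CR_\nu^p.
\]
For the tamed scheme this is Lemma \ref{lem:tamedmom} and the Markov property. For the projected scheme it holds because $|x^n_t|\le n^{1/\rho}\le CR_\nu$. Using $|x_t-x^n_t|\le M+|x^n_t|$ with \eqref{before} and \eqref{exit} proves \eqref{master}.

Finally, under \ref{a1} and \ref{a2}, Lemma \ref{lem:true} gives
\[
\E\Theta^p\le C\sum_{j\ge0}2^{j(p-p_0)}\big(1\wedge h2^{j\lambda}\big)^{\gamma p}.
\]
Splitting the sum at $2^j=n^{1/\lambda}$ yields \eqref{rates}.\qed

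\section{Lower bounds}

In this section $T=1$. The assumptions are verified for both examples in the Appendix.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:tamed}.}
The example rotates fast and dissipates little, so that the delay caused by taming becomes a phase error. Identify $\R^2$ with $\mathbb C$. Let $\chi_0,\chi_1$ be smooth nondecreasing functions such that $\chi_0=0$ on $[0,1]$, $\chi_0=1$ on $[4,\infty)$, $\chi_0'>0$ on $[2,3]$, $\chi_1=0$ on $[0,2]$ and $\chi_1=1$ on $[3,\infty)$. For a large constant $\Lambda\ge1$, put
\begin{equation}\label{ex1}
F(x)=\Lambda\chi_0(|x|)\frac x{|x|}+\ii\chi_1(|x|)x,\qquad b(x)=-\sum_{j\ge1}r_j^{\rho+1}F(x/r_j).
\end{equation}
Here $r_1=1$ and, recursively,
\[
s_j=\Lambda\sum_{i\le j}r_i^{\rho+1},\qquad v_j=\sum_{i\le j}r_i^\rho,\qquad R_j=16s_j,\qquad r_{j+1}=2R_j.
\]
Then $v_j\asymp R_j^\eta$. On the annulus $R_j/2\le|x|\le2R_j$, one has $b(x)=-s_jx/|x|-\ii v_jx$. Let $\PP(x_0=R_j)=cj^{-2}R_j^{-p_0}$ for $j\ge1$, and take
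\[
n=\big\lceil AR_j^{2\rho}v_j^{1/\theta}\big\rceil\asymp R_j^\lambda.
\]
On the annulus, $v_j(1-\varphi)\asymp A^{-\theta}$ uniformly in $j$ and $A\ge1$. Fix $A$ so large that $c\le v_j(1-\varphi)\le1$ there. Note that $hv_j^2\to0$ as $j\to\infty$.

On $\{x_0=R_j\}$, the solution is $x_t=(R_j-s_jt)e^{-\ii v_jt}$. On the annulus, $|(L^0)^i\id|\le Cv_j^iR_j$ for $1\le i\le\ell_0+1$. So, as long as the scheme stays in the annulus,
\[
\log\frac{x^n_{t_{k+1}}}{x^n_{t_k}}=-h\varphi(x^n_{t_k})\Big(\frac{s_j}{|x^n_{t_k}|}+\ii v_j\Big)+O(h^2v_j^2).
\]
Since $s_j/|x^n_{t_k}|\le1/8$, induction shows that for large $j$ it stays there for all $n$ steps. The arguments of $x^n_1$ and $x_1$ then differ by
\[
h\sum_{k<n}v_j\big(1-\varphi(x^n_{t_k})\big)+o(1)\in[c/2,2].
\]
Hence $\E|x_1-x^n_1|^p\ge cj^{-2}R_j^{p-p_0}$. As $j\le C\log n$, the proof is complete.\qed

\medskip
For Theorem \ref{thm:lower}, we first show that $k_0$ polynomials cannot determine $k_0+1$ Gaussian phases.

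\begin{lemma}\label{lem:poly}
Let $P:\R^{k_0+1}\to\R^{k_0}$ be a polynomial map of degree at most $k_0$, and let $G$ be standard normal in $\R^{k_0+1}$. Let $\Gamma$ be a symmetric matrix with $\kappa I\le\Gamma\le I$, where $\kappa>0$, and let $E(v)=(\exp(\ii(\Gamma^{1/2}v)^{(j)}))_{j\le k_0+1}$. Then, for every Borel map $F$,
\[
\E|E(G)-F(P(G))|^2\ge c\kappa,
\]
where $c>0$ depends only on $k_0$.
\end{lemma}

\begin{proof}
Let $s\le k_0$ be the maximal rank of $\nabla P$. Choose $s$ components of $P$ and $s+1$ coordinates such that the corresponding Jacobian has an $s\times s$ minor which is not identically zero. Define a vector field $V$ by requiring that $V\nabla f$ be the Jacobian determinant of $f$ and these components, with respect to these coordinates. For $s=0$, this is a coordinate field. Then $V$ is a nonzero polynomial field of degree at most $k_0^2$. It is divergence free by the symmetry of second derivatives, and $V\nabla P^{(i)}=0$ for all $i$ by the maximality of $s$.

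Normalise $V$ so that $\max_{|v|\le1}|V(v)|=1$. By equivalence of norms on polynomials of bounded degree, $|V|+|\nabla V|\le C$ on $\{|v|\le3\}$. So $|V|\ge1/2$ on a ball $U\subset\{|v|\le2\}$ of radius $c$. The flow $\Phi$ of $V$, at a small time depending only on $k_0$, preserves volume and satisfies
\[
P(\Phi(v))=P(v),\qquad c\le|\Phi(v)-v|\le1,\qquad v\in U.
\]
Consequently $|E(\Phi(v))-E(v)|\ge\frac2\pi|\Gamma^{1/2}(\Phi(v)-v)|\ge c\kappa^{1/2}$, and so
\[
|E(v)-F(P(v))|^2+|E(\Phi(v))-F(P(\Phi(v)))|^2\ge c\kappa,\qquad v\in U.
\]
Integrate over $U$, and use that the Gaussian density is bounded below on $\{|v|\le3\}$.
\end{proof}

Fix $\gamma'>\gamma$. By \cite{Dau}, there is $\psi\in C^{\ell+1}(\R)$, supported in some interval $[0,S]$, such that the functions $2^{l/2}\psi(2^l\cdot-k)$, $l,k\in\mathbb Z$, are orthonormal. Define $f=(f_1,\dots,f_{k_0+1})$ by
\[
f_j(y)=\sum_{\substack{l\ge0\\ l\equiv j\bmod(k_0+1)}}2^{-2\gamma'l}\sum_{k\ge0}\psi(2^ly-k).
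\]
These functions vanish for $y\le0$. They have finite $C^{\ell,\beta}$ norms, because $2\gamma'>\ell+\beta$. An interval $I\subset[0,\infty)$ of length at most one contains the support of a wavelet from each of $k_0+1$ consecutive levels $l$ with $2^{-l}\ge c|I|$. Bessel's inequality therefore gives
\begin{equation}\label{bessel}
\int_I|vf(y)|^2\,dy\ge c|I|^{1+4\gamma'}|v|^2,\qquad v\in\R^{k_0+1}.
\end{equation}
On $\mathbb C^{k_0+1}=\R^{2k_0+2}$, put $g_j(x)=\epsilon\jb x^{\rho/2}f_j(\log|x|)$, and consider
\begin{equation}\label{ex2}
dx^{(j)}_t=x^{(j)}_t\Big[-\Big(\Lambda\jb{x_t}^\rho+\tfrac12g_j(x_t)^2\Big)dt+\jb{x_t}^{\rho/2}dw^1_t+\ii g_j(x_t)\,dw^2_t\Big],
\end{equation}
with $x^{(j)}_0=r_0/\sqrt{k_0+1}$ and $r_0>0$. Assumptions \ref{a2}--\ref{a5} hold if
\begin{equation}\label{Lam}
2\Lambda>\max\{p_0-1,\ (p_1-1)(1+\rho/4)\}
\end{equation}
and $\epsilon>0$ is small. By It\^o's formula,
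\[
x^{(j)}_t=\frac{r_t}{\sqrt{k_0+1}}\exp\Big(\ii\int_0^tg_j(x_s)\,dw^2_s\Big),\qquad dr_t=r_t\big(-\Lambda\jb{r_t}^\rho dt+\jb{r_t}^{\rho/2}dw^1_t\big).
\]
Thus $r_t=|x_t|$ and $g(x_t)$ are measurable with respect to the $\sigma$-field $\mathscr H$ generated by $x_0$ and $w^1$. Moreover, $\log r_t=X_{A_t}$, where $A_t=\int_0^t\jb{r_s}^\rho ds$ and $X$ is a Brownian motion with drift $-(\Lambda+\frac12)$. Put
\[
\Gamma_k=\int_{t_k}^{t_{k+1}}g(x_t)g(x_t)^*\,dt=\epsilon^2\int_{A_{t_k}}^{A_{t_{k+1}}}f(X_s)f(X_s)^*\,ds.
\]
Let $\kappa_k$ be the smallest eigenvalue of $\Gamma_k$ if $\Gamma_k\le I$, and let $\kappa_k=0$ otherwise.

\begin{lemma}\label{lem:cond}
For every method of complexity $k_0$ and every $k\le n$,
\[
\E\big[|x_{t_k}-\hat x_k|^2\,\big|\,\mathscr H\big]\ge c\,r_{t_k}^2\min\Big\{1,\sum_{i<k}\kappa_i\Big\}.
\]
\end{lemma}

\begin{proof}
Work conditionally on $\mathscr H$, and let $\zeta_i=\int_{t_i}^{t_{i+1}}g(x_t)\,dw^2_t$. The pairs $(\zeta_i,\mathcal I_i)$ are independent, and $\zeta_i$ is centred Gaussian with covariance $\Gamma_i$. Put
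\[
v_{ij}=\E\big|e^{\ii\zeta_i^{(j)}}-\E[e^{\ii\zeta_i^{(j)}}|\mathcal I_i]\big|^2=1-\E\big|\E[e^{\ii\zeta_i^{(j)}}|\mathcal I_i]\big|^2.
\]
If $\kappa_i>0$, then $G=\Gamma_i^{-1/2}\zeta_i$ is a standard normal vector in the first chaos of $w^2$. By the Hermite expansion, $\mathcal I_i$ is a polynomial of degree at most $k_0$ in $G$, with coefficients independent of $G$. Conditioning on these coefficients and applying Lemma \ref{lem:poly} gives $\sum_jv_{ij}\ge c\kappa_i$.

By independence, the least mean-square error in estimating $\exp(\ii\sum_{i<k}\zeta_i^{(j)})$ from $\mathcal I_0,\dots,\mathcal I_{n-1}$ is
\[
1-\prod_{i<k}(1-v_{ij})\ge1-\exp\Big(-\sum_{i<k}v_{ij}\Big).
\]
Summation over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\epsilon$ be small. On the event where $r_{t_k}\ge e$ and $\tau:=h\jb{r_{t_k}}^\rho\le1$,
\[
\PP\big(|\log(r_{t_{k+1}}/r_{t_k})|\le1,\ \kappa_k\ge c\tau^{1+2\gamma'}\,\big|\,\mathscr F_{t_k}\big)\ge c.
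\]
\end{lemma}

\begin{proof}
The process $\tilde X_s=\tau^{-1/2}(X_{A_{t_k}+\tau s}-X_{A_{t_k}})$ is a Brownian motion with a uniformly bounded constant drift. Consider the event that $|\tilde X|\le1$ on $[0,e^\rho]$, and that its local time at time $e^{-\rho}$ is at least $c_1$ throughout $[-c_1,c_1]$. Brownian local time is continuous in space and positive at zero. So, for some $c_1\in(0,1/2)$, this event has positive probability in the absence of drift. By Girsanov's theorem, its probability is at least $c$.

On this event, $|\log(r_t/r_{t_k})|\le1$ throughout the step, and $e^{-\rho}\tau\le A_{t_{k+1}}-A_{t_k}\le e^\rho\tau$. Hence $\Gamma_k\le I$ if $\epsilon$ is small. Let $I'$ be the interval with centre $\log r_{t_k}$ and length $2c_1\tau^{1/2}$. For a unit vector $v$, the occupation formula and \eqref{bessel} give
\[
v\Gamma_kv\ge\epsilon^2c_1\tau^{1/2}\int_{I'}|vf(y)|^2\,dy\ge c\tau^{1+2\gamma'}.\qedhere
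\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
At least one of the inequalities $\mu>\gamma$ and $\mu>(p_0-p)/(p\rho)$ holds.

Suppose first that $\mu>\gamma$. Take $\gamma'\in(\gamma,\mu)$, any $\Lambda$ satisfying \eqref{Lam}, and $r_0=e^2$. With positive probability, $|\log(r_t/r_0)|\le1$ on $[0,1]$. Let $E_k$ be the intersection of $\{|\log(r_{t_k}/r_0)|\le1\}$ with the event in Lemma \ref{lem:good}. For large $n$, one has $\PP(E_k)\ge c$ for all $k<n$, and $\kappa_k\ge ch^{1+2\gamma'}$ on $E_k$. On $E_k$, the value $r_{t_{k+1}}$ lies in $[1,e^4]$, so the Markov property gives $\E[r_1^2\mathbf 1_{E_k}]\ge c$. By Lemma \ref{lem:cond},
\[
\|x_1-\hat x_n\|_p^2\ge\E|x_1-\hat x_n|^2\ge ch^{1+2\gamma'}\sum_{k<n}\E[r_1^2\mathbf 1_{E_k}]\ge ch^{2\gamma'}.
\]
This proves both assertions in this case.

Now suppose that $\mu>(p_0-p)/(p\rho)$. For the first assertion, take any $\Lambda$ satisfying \eqref{Lam}, and let $\PP(r_0=2^j)=cj^{-2}2^{-jp_0}$ for $j\ge3$, so that \ref{a1} holds. Choose the largest $j$ with $h\jb{2^j}^\rho\le1$. Then $2^j\asymp n^{1/\rho}$. Lemmas \ref{lem:cond} and \ref{lem:good} for the first step, and the conditional Jensen inequality, give
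\[
\E|x_{t_1}-\hat x_1|^p\ge cj^{-2}2^{j(p-p_0)}\ge c\,n^{-(p_0-p)/\rho}(\log n)^{-2},
\]
as required.

For the second assertion, $p_0\ge p(1+\rho/4)$ allows us to choose $p_1>p$ with $(p_1-1)(1+\rho/4)\le p_0-1$. Then choose $\Lambda$ with $p_0<2\Lambda+1<p+p\rho\mu$, so that \eqref{Lam} holds. Let $r_0$ be a large constant, and define $R\asymp n^{1/\rho}$ by $h\jb{eR}^\rho=1$. Let $S'$ be the time at which $X$ hits $\log R$, and let $H$ be the time at which $r$ hits $R$. Then $H\le\int_0^{S'}e^{-\rho X_s}ds$.

Let $\mathbb Q$ be the law under which the drift of $X$ has the opposite sign. Under $\mathbb Q$, the time $S'$ is finite, and $\int_0^\infty e^{-\rho X_s}ds$ equals $r_0^{-\rho}$ times a finite random variable whose law does not depend on $r_0$. By Girsanov's theorem, if $r_0$ is large enough and $R>r_0$,
\[
\PP(H\le1/2)\ge(r_0/R)^{2\Lambda+1}\,\mathbb Q\Big(\int_0^\infty e^{-\rho X_s}ds\le1/2\Big)\ge cR^{-2\Lambda-1}.
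\]
After time $H$, with conditional probability at least $c$, the process $r$ stays in $[R/e,eR]$ until the next grid point. Lemma \ref{lem:good} applies at that point with $\tau\asymp1$. Thus, on an $\mathscr H$-measurable event of probability at least $cR^{-2\Lambda-1}$, there is $k<n$ with $\kappa_k\ge c$ and $r_{t_{k+1}}\ge cR$. Lemma \ref{lem:cond} and the conditional Jensen inequality give
\[
\E\max_{k\le n}|x_{t_k}-\hat x_k|^p\ge cR^{p-2\Lambda-1}\ge c\,n^{-(2\Lambda+1-p)/\rho},
\]
which exceeds $n^{-p\mu}$ for large $n$.\qed

\section{Examples}

Consider the two scalar test equations of \cite{SZ}, with $p=2$ and constant initial value:
\[
dx_t=x_t(1-x_t^2)\,dt+\xi(1-x_t^2)\,dw_t,\qquad dx_t=x_t(1-|x_t|^3)\,dt+\xi|x_t|^{5/2}\,dw_t.
\]
As checked in the appendix of \cite{SZ}, both satisfy \ref{a2} with $p_0=1+2/\xi^2$, and \ref{a3} with some $p_1>2$ when $\xi^2<4/5$.

For the first equation, $\rho=2$, and order $1.5$ is proved in \cite{SZ} for $\xi^2\le2/21$. Theorem \ref{thm:main} gives this order for the same scheme when $\xi^2<6/43$, and for the projected scheme when $\xi^2<2/7$. More generally, the projected scheme has any order $\gamma>1$ when $\xi^2<2/(1+4\gamma)$.

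For the second equation, order $1.25$ is proved in \cite{SZ} for $\xi^2\le2/41$. Our assumptions hold with $\ell=2$, $\beta=1/2$ and $\rho=3$, so the projected scheme has this order when $\xi^2<4/17$.

\section{Appendix}

\begin{enumerate}
\item Consider the drift \eqref{ex1}. The Jacobian of $\chi_0(|x|)x/|x|$ is symmetric, with eigenvalues $\chi_0'(|x|)$ and $\chi_0(|x|)/|x|$. These are nonnegative, and they are bounded away from zero on $2\le|x|\le3$. Outside this annulus, the Jacobian of $\ii\chi_1(|x|)x$ is skew-symmetric. So $F$ is monotone for large $\Lambda$, and $F(0)=0$. This gives \ref{a2} and \ref{a3} for all $p_0,p_1$.

The $j$-th term of $b$ vanishes for $|x|\le r_j$, and elsewhere its derivatives of order $i$ are bounded by $C_ir_j^\rho|x|^{1-i}$. Since $r_{j+1}\ge2r_j$, summation gives $|\nabla^ib(x)|\le C_i\jb x^{\rho+1-i}$ for all $i$, which implies \ref{a4}. Assumption \ref{a5} is trivial, and \ref{a1} holds because $\sum j^{-2}<\infty$.

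\item Consider equation \eqref{ex2}. The functions $f_j(\log|x|)$ vanish for $|x|\le1$ and belong to $\mathcal S^0$, so \ref{a4} and \ref{a5} hold. For small $\epsilon$, \ref{a2} follows from
\[
2xb(x)+(p_0-1)|\sigma(x)|^2\le\jb x^\rho|x|^2\big(-2\Lambda+p_0-1+C\epsilon^2\big)\le0.
\]
For a unit vector $v$, put $s=(xv)^2/\jb x^2\in[0,1]$. Differentiating in the direction $v$ gives
\[
2v\,\partial_vb(x)+(p_1-1)|\partial_v\sigma(x)|^2\le\jb x^\rho\Big(-2\Lambda(1+\rho s)+(p_1-1)\big(1+\rho s+\tfrac14\rho^2s\big)+C\epsilon^2\Big).
\]
Since $1+\rho s+\rho^2s/4\le(1+\rho/4)(1+\rho s)$, the right-hand side is negative for small $\epsilon$, by \eqref{Lam}. Integration along the segment from $\bar x$ to $x$ and Jensen's inequality give \ref{a3}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BIK16} W.-J. Beyn, E. Isaak and R. Kruse. Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes. \emph{J. Sci. Comput.} 67 (2016), 955--987.
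\bibitem{BIK17} W.-J. Beyn, E. Isaak and R. Kruse. Stochastic C-stability and B-consistency of explicit and implicit Milstein-type schemes. \emph{J. Sci. Comput.} 70 (2017), 1042--1077.
\bibitem{DW} L. Dai and X. Wang. Higher order numerical methods for SDEs without globally monotone coefficients. arXiv:2410.04697.
\bibitem{Dau} I. Daubechies. Orthonormal bases of compactly supported wavelets. \emph{Comm. Pure Appl. Math.} 41 (1988), 909--996.
\bibitem{EMY} S. Ellinger, T. M\"uller-Gronbach and L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale. arXiv:2504.20728.
\bibitem{HMD} M. Han, Q. Ma and X. Ding. The projected explicit It\^o--Taylor methods for stochastic differential equations under locally Lipschitz conditions and polynomial growth conditions. \emph{J. Comput. Appl. Math.} 348 (2019), 161--180.
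\bibitem{HJ} M. Hutzenthaler and A. Jentzen. On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients. \emph{Ann. Probab.} 48 (2020), 53--93.
\bibitem{HJK11} M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Proc. R. Soc. A} 467 (2011), 1563--1576.
\bibitem{HJK12} M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients. \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.
\bibitem{KP} P. E. Kloeden and E. Platen. \emph{Numerical Solution of Stochastic Differential Equations}. Springer, 1992.
\bibitem{KS} C. Kumar and S. Sabanis. On Milstein approximations with varying coefficients: the case of super-linear diffusion coefficients. arXiv:1601.02695.
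\bibitem{Mao} X. Mao. \emph{Stochastic Differential Equations and Their Applications}. Horwood, 1997.
\bibitem{Sab} S. Sabanis. Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients. \emph{Ann. Appl. Probab.} 26 (2016), 2083--2105.
\bibitem{SZ} S. Sabanis and Y. Zhang. On explicit order 1.5 approximations with varying coefficients: the case of super-linear diffusion coefficients. arXiv:1707.05086.
\bibitem{TZ} M. V. Tretyakov and Z. Zhang. A fundamental mean-square convergence theorem for SDEs with locally Lipschitz coefficients and its applications. \emph{SIAM J. Numer. Anal.} 51 (2013), 3135--3162.
\end{thebibliography}

\end{document}
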